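\documentclass[11pt,leqno]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{leftheorem}[theorem]{Lefschetz Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Spf}{Spf}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\vol}{vol}
\newcommand{\F}{\mathbb F}
\newcommand{\Z}{\mathbb Z}
\newcommand{\A}{\mathbb A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
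\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\cU}{\mathcal U}
\newcommand{\cV}{\mathcal V}
\newcommand{\cY}{\mathcal Y}
\newcommand{\dd}{\mathfrak d}
\newcommand{\AbSh}{\mathcal{A}b\text{-}\mathcal{S}h}
\newcommand{\wh}{\widehat}

\begin{document}

\title[A Lefschetz Theorem for Abelian Sheaves]{A Lefschetz Theorem for the Uniformization of the Stacks of Abelian Sheaves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hartl uniformized the formal completion of the stack of abelian sheaves along a closed subset $Z$ of its fiber at infinity. When the rank and the dimension are at least two, $Z$ is not the whole fiber. We show that the uniformization nevertheless controls the entire formal stack. Pullback to the Rapoport--Zink quotient is fully faithful on vector bundles, for every rank, dimension and level. On each component of the special fiber, of a Newton stratum, or of a central leaf, every formal meromorphic function along $Z$ is rational. As a consequence the whole formal stack can be reconstructed from the automorphic forms on the Rapoport--Zink space. In rank two, full faithfulness cannot in general be improved to an equivalence. The stacks are not quasi-compact, and the proof uses theta sections in place of a compactification.
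\end{abstract}

\maketitle

\section*{Introduction}

Non-archimedean uniformization describes a moduli space through linear algebra over a local field and the action of an arithmetic group. In the cases found by \v{C}erednik and Drinfeld it describes the entire space. In the general theory of Rapoport--Zink \cite{RZ} it describes only the formal neighborhood of one isogeny class. In this article we show that for the stacks of abelian sheaves this neighborhood determines the rest.

Let $C$ be a smooth projective curve over $\F_q$ with function field $Q$ and a rational point $\infty$. Let $\AbSh^{r,d}_H$ be the stack of abelian sheaves of rank $r$ and dimension $d$ with level $H\subset\GL_r(\A_f)$. Write $\F$ for an algebraic closure of $\F_q$, and let
\[
X\;=\;\AbSh^{r,d}_H\times_C\Spf\F[[\zeta]]
\]
be the completion along the whole fiber $X_0$ at $\infty$. Hartl \cite[Theorem 12.6]{H} constructed a morphism
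\[
\Theta:\quad\cU\;:=\;J(Q)\backslash G\times\GL_r(\A_f)/H\;\longrightarrow\;X ,
\]
where $G$ is a Rapoport--Zink space and $J(Q)\cong\GL_r(Q)$. He proved that $\Theta$ identifies $\cU$ with the formal completion of $X$ along the isoclinic locus $Z\subset X_0$. One has $Z=X_0$ only if $r=1$ or $d=1$ (Example~\ref{ExProper}). Our main result concerns $\Theta$ as a morphism to $X$ itself.

\medskip\noindent
{\bf Lefschetz Theorem~\ref{ThmMain}.} {\it Let $r,d,H$ be arbitrary.
\begin{enumerate}
\item For every vector bundle $\cV$ on $X$, pullback is an isomorphism
\[
H^0(X,\cV)\;\xrightarrow{\ \sim\ }\;H^0\bigl(G\times\GL_r(\A_f)/H,\;\cV\bigr)^{J(Q)},
\]
and $H^1(X,\cV)\to H^1(\cU,\Theta^*\cV)$ is injective. The same holds modulo any power of $\zeta$, for vector bundles on any open neighborhood of $Z$.
\item Let $Y$ be a normal integral stack which is finite and surjective over the closure of an irreducible component of $X_0$, of a Newton stratum, or of a central leaf. Then the preimage of $Z$ in $Y$ is non-empty and connected, and it meets every prime divisor of $Y$. Every meromorphic function on $Y\times_X\cU$ is a rational function on $Y$.
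\end{enumerate}}
\medskip

Thus an automorphic form on $G$, even with torsion coefficients, extends uniquely across all non-isoclinic Newton strata. In Corollary~\ref{CorProj} we recover $X$ as a quotient of an explicit open subset of the projective spectrum of the ring of these forms. This removes the completion along $Z$ from the description of the moduli stack.

The functor $\Theta^*$ is not essentially surjective in general: for $r=d=2$ there are vector bundles on $\cU$ which do not extend (Example~\ref{ExSharp}). We expect that for $r\ge3$ every vector bundle extends to a neighborhood of $Z$, but we do not prove this. Like Hartl's theorem, ours is about the formal stack. It makes no assertion on unbounded rigid-analytic functions or on points of bad reduction.

\smallskip

Let us describe the proof. If $X_0$ were projective and $Z$ were cut out by successive ample divisors, Grothendieck's Lefschetz theory would apply. But $X_0$ is not quasi-compact, and its components need not be proper. We use two kinds of sections of the inverse determinant of cohomology $\lambda$. \emph{Theta sections} vanish to higher and higher order towards the ends of the stack. \emph{Hasse sections}, made from a high iterate of the Frobenius, vanish with bounded multiplicity along smaller strata. The quotient of the two has only finitely many polar divisors, and these are strata. Induction on the dimension then bounds the number of formal sections of $\lambda^n$ along $Z$. The algebraic sections already attain this bound asymptotically. So there is no room for a formal function which is not rational, nor for a divisor which misses $Z$.

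\smallskip

We close the introduction with the relation to earlier work. Hartl's theorem was extended to all isogeny classes and general groups by Arasteh Rad--Hartl \cite{AH} for disjoint legs and by Hartl--Xu \cite{HX} for pairwise colliding legs. These results again describe formal completions along isogeny classes. Li-Huerta \cite[Theorems B and D]{LH} writes the whole analytic moduli space as a fiber product involving a global Igusa stack, and describes the semistable locus of that stack by arithmetic groups. To our knowledge no extension theorem from the uniformized locus to the rest of these stacks was known.

Part 1 of the theorem is Grothendieck's Lefschetz condition \cite{SGA2}, and the last claim of part 2 is the property G3 of Hironaka--Matsumura \cite{HM}. Counting sections to prove algebraicity goes back to Siegel and Andreotti \cite{An}. Sharp degree bounds of this kind were given for surfaces by Nori \cite{No} and Bost--Charles \cite{BC}. Our Hasse sections are modeled on those of Deligne--Lusztig \cite[\S9]{DL}. Descending through strata by such sections, and moving along leaves, are ideas of Oort \cite{Oo1,Oo2}. The embedding into the Sato Grassmannian is the Krichever map, used for elliptic sheaves by Drinfeld \cite{Dr1} and \'Alvarez \cite{Al}. Our use of Siu's inequality follows Boucksom--Favre--Jonsson \cite{BFJ}.

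\section*{Notation}

We keep the notation of \cite{H}. In particular $C'=C\smallsetminus\infty=\Spec A$, the element $z$ is a uniformizer at $\infty$, and $d/r=k/\ell$ in lowest terms. All schemes $S$ are over $\F$. We put $C_S=C\times_{\F_q}S$ and let $\sigma$ be the product of $\mathrm{id}_C$ and the $q$-Frobenius of $S$. We also fix
\begin{tabbing}
$\wh A_t,\ Q_t$\qquad\=\kill
$t\in A$\> a non-constant function,\\
$\dd,\ n_0$\> its divisor of zeros and the degree of $\dd$,\\
$\wh A_t,\ Q_t$\> the $t$-adic completion of $A$, and $\wh A_t[1/t]$.
\end{tabbing}
Unless stated otherwise, a \emph{stack} is a separated Deligne--Mumford stack locally of finite type over $\F$. Finite morphisms are representable. An integral stack $Y$ has a field of rational functions $K(Y)$. It is \emph{generically a scheme} if it has a dense open subscheme.

\section*{\large Part One \quad Strata}

\section{$\tau$-Modules with Lattices}

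\begin{definition}
A \emph{$\tau$-module} over $S$ is a vector bundle $M$ of rank $r$ on $C'_S$ with an isomorphism $\tau:\sigma^*M\to M$. A \emph{lattice} is an extension $F$ of $M$ to a vector bundle on $C_S$. Via $\tau$, the bundle $\sigma^*F$ is another lattice $\tau F$. A \emph{flag} is a chain of lattices $E_{i-1}\subset E_i$, $i\in\Z$, such that $E_{i+r}=E_i(\infty)$ and each $E_i/E_{i-1}$ is a line bundle on $S$.

For $s,c\ge0$ let $\cS=\cS_{s,c}$ classify $\tau$-modules with a flag and lattices $F_1,\dots,F_s$, such that $\tau E_0,F_1,\dots,F_s$ lie between $E_0(-c\infty)$ and $E_0(c\infty)$.
\end{definition}

Forgetting all lattices but $E_0$ is a projective morphism to a stack of shtukas whose legs are at $\infty$. Hence $\cS$ is a stack in our sense, and it is of finite type over the Artin stack of vector bundles; see \cite[\S3]{AH}.

The completion of $(M,\tau)$ at $\infty$ is an isocrystal over $\cO_S((z))$. Its slopes add up to zero because $\deg\tau E_0=\deg E_0$. A point is \emph{basic} if all slopes vanish. The basic points form a closed subset $Z\subset\cS$ by \cite[Theorem 7.7]{H}. For a stack $Y$ over $\cS$ we denote the preimage of $Z$ by $Z_Y$.

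Choose a basis of the completion of $E_0$ adapted to the flag. Then $\tau$ becomes $\varphi\sigma$ for a matrix $\varphi$ in the loop group of $\GL_r$, and the $F_a$ become points of the affine Grassmannian. Let $\cM$ be the scheme of all such local data satisfying the bounds above. A change of basis acts through the Iwahori group $I$, on $\varphi$ by $\sigma$-conjugation.

For $u\ge1$ let $K_u\subset I$ be the group of matrices congruent to $1$ modulo $z^u$. The quotient $\cM/K_u$ by right multiplication on $\varphi$ is a scheme of finite type, and $I$ acts on it through $I/K_{u+2c}$. We obtain a morphism to an Artin stack of finite type
\[
\rho_u:\;\cS\;\longrightarrow\;\cL_u:=\bigl[(\cM/K_u)\big/(I/K_{u+2c})\bigr].
\]

\begin{lemma}\label{LemSmooth}
The morphism $\rho_u$ is smooth.
\end{lemma}

\begin{proof}
This is the Serre--Tate argument of \cite[\S8]{H}. Let $R\to\bar R$ be a surjection of Artinian local rings with kernel of square zero. Take a point of $\cS(\bar R)$ with a basis at $\infty$, and a lift of its image in $\cM/K_u$ to $R$. Since $K_u$ is pro-smooth, this comes from a lift $(\varphi,\dots)\in\cM(R)$ of the local datum $(\bar\varphi,\dots)$.

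The Frobenius of $R$ factors through a map $\sigma':\bar R\to R$. The $\tau$-module $\sigma'^*(\bar M,\bar\tau)$ lifts $(\bar M,\bar\tau)$ by means of $\bar\tau$. Its isocrystal is $(R((z))^r,\sigma(\varphi)\sigma)$. The matrix $\varphi$ identifies this with $(R((z))^r,\varphi\sigma)$, compatibly with the reduction. Gluing in the lifted lattices gives the required $R$-point.
\end{proof}

\begin{definition}
A \emph{stratum} is a reduced irreducible component of $\rho_u^{-1}(\cY)$, for some $u$ and some irreducible closed $\cY\subset\cL_u$. A point of the stratum is \emph{general} if it lies on no other component of $\rho_u^{-1}(\cY)$. A \emph{covering} is a normal integral stack with a finite surjective morphism to a stratum. A stratum or covering $Y$ is \emph{basic} if $Z_Y=Y$.
\end{definition}

A stratum dominates $\cY$, by Lemma~\ref{LemSmooth}. The maps $\cL_{u+1}\to\cL_u$ are smooth with irreducible fibers, so $u$ may always be increased. Every irreducible component of the preimage of a closed subset of $\cL_u$ is a stratum.

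Let $\cS(m)\to\cS$ be the finite \'etale Galois cover which trivializes $(M,\tau)$ modulo $t^{2m}$, and let $\cS(\infty)$ be the limit. For $Y$ over $\cS$ put $Y(m)=Y\times_\cS\cS(m)$. Automorphisms act faithfully on the $t$-adic completion of $M$. So over a quasi-compact open substack, $\cS(m)$ is an algebraic space for $m\gg0$.

The group $\GL_r(Q_t)$ acts on $\cS(\infty)$ by modifying $M$ along $\dd$. This \emph{Hecke action} does not change the local data at $\infty$. It induces finite \'etale correspondences on $\cS$.

\begin{lemma}\label{LemHecke}
There is a quasi-compact open $\cS^\circ\subset\cS$ such that the Hecke translates of $\cS^\circ(\infty)$ cover $\cS(\infty)$.
\end{lemma}

\begin{proof}
Consider a geometric point. Let $E'\subset E_0$ be a step of the Harder--Narasimhan filtration at which the slope drops by more than $c$. Then the map $\sigma^*E'\to(E_0/E')(c\infty)$ induced by $\tau$ vanishes. So $E'|_{C'}$ is $\tau$-stable, and by looking at determinants we see that $\tau$ is an isomorphism on it. These steps therefore define a filtration of $\wh A_t^r$ by direct summands.

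Split this filtration and let $g$ act on the $i$-th summand by $t^{n_i}$. The translate of $E_0$ by $g$ has a filtration whose graded pieces are the old ones twisted by multiples of $\dd$. The slopes within one piece differ by at most $rc$. For suitable $n_i$ all slopes of the translate thus lie in $[-rc-n_0,\,rc+n_0]$. This condition defines $\cS^\circ$.
\end{proof}

\section{Basic and Non-Basic Strata}

We use Drinfeld's lemma \cite[Proposition 1.1]{Dr2}: if $\Omega$ is algebraically closed, a vector bundle $F$ on $C_\Omega$ with an isomorphism $\sigma^*F\cong F$ descends to $C$.

\begin{lemma}\label{LemProper}
Basic strata are proper.
\end{lemma}

\begin{proof}
At a geometric generic point the isocrystal is trivial, so there is a lattice $F$ with $\tau F=F$. By Drinfeld's lemma the $\tau$-module is constant. Flags and lattices in this constant $\tau$-module which satisfy the bounds defining $\cS$, and lie at bounded distance from $F$, are parametrized by a projective scheme. So the stratum is the image of a projective variety in the separated stack $\cS$.
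\end{proof}

\begin{lemma}\label{LemTransport}
Let $x$ be a general $\F$-point of a stratum $Y$. Let $Y'\subset\cS_{0,c'}$ be an integral closed substack containing a point $x'$ with the same $\tau$-module as $x$. Assume that the generic Newton polygon of $Y'$ is that of $x$. Then $Y$ has a geometric point with the same $\tau$-module as a geometric generic point of $Y'$.
\end{lemma}

\begin{proof}
Choose a valuation ring $O$ with algebraically closed fraction field and residue field $\F$, and a map $\Spec O\to Y'$ joining the generic point to $x'$. The Newton polygon is constant on $\Spec O$. By Hamacher--Kim \cite[Theorem 1.1]{HK}, an isocrystal with constant Newton polygon over a perfect normal scheme becomes constant on a profinite \'etale cover. Such covers of $\Spec O$ split.

So the isocrystal over $O$ is the base change of that of $x$, by an isomorphism which we may take to be the identity at the closed point. Glue in the base changes of the flag and the lattices of $x$. We get an $O$-point of $\cS$ through $x$ with constant local datum. It lies in $\rho_u^{-1}(\cY)$, and hence in $Y$ because $x$ is general.
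\end{proof}

\begin{proposition}\label{PropDim}
A non-basic stratum has dimension at least $r$, and in particular at least $2$.
\end{proposition}

\begin{proof}
Let $x$ be a general non-basic $\F$-point of the stratum $Y$, with slopes $\nu_1\ge\dots\ge\nu_r$. We use fundamental alcoves; see \cite[\S\S6 and 13]{GHKR} or \cite[Theorem 3.7 and Proposition 4.5]{He}. There is an element $w$ of the affine Weyl group with the following properties. The isocrystal of $x$ is $(\F((z))^r,w\sigma)$. The length of $w$ is $l(w)=\sum_{i<i'}(\nu_i-\nu_{i'})$. Over an algebraically closed field, every element of $IwI$ is $\sigma$-conjugate to $w$ under $I$.

Let $a$ be a break point of the Newton polygon. Then $b=\nu_1+\dots+\nu_a$ is a positive integer, and
\[
l(w)\;\ge\;\sum_{i\le a<i'}(\nu_i-\nu_{i'})\;=\;rb\;\ge\;r .
\]
For large $c'$, the locus $\varphi\in IwI$ in $\cS_{0,c'}$ contains a point $x'$ with the $\tau$-module of $x$. This locus is the intersection of a smooth Hecke correspondence of relative dimension $l(w)$ with the graph of Frobenius. So it is smooth of dimension $l(w)$, by \cite[Lemma 4.2]{LRS}. Let $Y'$ be the closure of its component through $x'$.

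By Lemma~\ref{LemTransport}, the $\tau$-module at a geometric generic point of $Y'$ is defined over an algebraically closed field $\Omega_0$ of transcendence degree at most $\dim Y$. Identify its isocrystal over $\Omega_0$ with $(\Omega_0((z))^r,w\sigma)$. The flag is the image of the standard flag under an automorphism of this isocrystal over a larger algebraically closed field. All such automorphisms are defined over $\F$. So the flag is defined over $\Omega_0$ too, and $l(w)=\dim Y'\le\dim Y$.
\end{proof}

\begin{lemma}\label{LemConnect}
Every $\tau$-module over $\F$ occurs, for some $c'$, on an irreducible component of $\cS_{0,c'}$ which meets $Z$.
\end{lemma}

\begin{proof}
We may assume $r\ge2$. Extend $\det M$ to a line bundle on $C_\F$. For degree reasons $\det\tau$ extends to an isomorphism. So $(\det M,\det\tau)=(P\otimes\F,\sigma)$ for an invertible $A$-module $P$. By Steinitz' theorem we can write $M=(A^{r-1}\oplus P)\otimes\F$ and $\tau=\gamma\sigma$ with $\gamma\in\SL(M)$.

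Let $\iota$ be the inclusion of the free summand. Consider the maps $(A\otimes\F)^{r-1}\to M$ given by
\[
v(x)=(1-x)\,\iota+x\,\gamma\iota+x(1-x)\,v',\qquad x\in\A^1 .
\]
Here $v'$ is general in a finite dimensional space which generates the module of all such maps. Matrices of size $r\times(r-1)$ drop rank in codimension two. So $v$ drops rank at only finitely many points of $C'\times\A^1$, none of which has $x\in\{0,1\}$.

Over an open $S\subset\A^1$ containing $0$ and $1$, the map $v$ is thus a split injection with cokernel $\det M$. It extends to some $\gamma_S\in\SL(M\otimes\cO_S)$. The extensions form an affine space, so we can arrange that $\gamma_S(0)=1$ and $\gamma_S(1)=\gamma$. With a constant flag, $\gamma_S\sigma$ defines an irreducible curve in some $\cS_{0,c'}$ through a basic point and the given $\tau$-module.
\end{proof}

\section*{\large Part Two \quad The Determinant of Cohomology}

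\section{Theta Sections}

For a lattice $F$ put $\lambda(F)=(\det R\Gamma(F))^{-1}$, a line bundle on the base. We set
\[
\cC=\{E_0,\dots,E_{rn_0},F_1,\dots,F_s\},\qquad \lambda=\bigotimes_{F\in\cC}\lambda(F).
\]
Over $\cS(\infty)$ the module $W(F)=\Gamma(C\smallsetminus\dd,F)$ is embedded in $Q_t^r\wh\otimes\cO$. For a compact open $\F_q$-subspace $\Lambda\subset Q_t^r$ the complex
\[
K_\Lambda(F)=\bigl[\,W(F)\to(Q_t^r/\Lambda)\otimes\cO\,\bigr]
\]
is perfect. Its determinant is $\lambda(F)^{-1}$, canonically up to $\F_q^\times$. On the components where its Euler characteristic vanishes, let $\vartheta_\Lambda(F)$ be the canonical section of $\lambda(F)$. On the other components put $\vartheta_\Lambda(F)=0$.

Let $V_m(F)$ be the span of the $\vartheta_\Lambda(F)$ with $t^m\wh A_t^r\subset\Lambda\subset t^{-m}\wh A_t^r$. These sections are defined on $\cS(m)$. Consider the quasi-compact open locus where
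\[
H^0(F(-m\dd))=0=H^1(F(m\dd)).
\]
There $W_m(F)=H^0(F(m\dd))$ is a subbundle of the trivial bundle with fiber $t^{-m}\wh A_t^r/t^m\wh A_t^r$, and $V_m(F)$ is spanned by its Pl\"ucker coordinates. These loci exhaust $\cS$. The level structure commutes with $\tau$, and $t$ has its only pole at $\infty$. Hence
\begin{equation}\label{EqRules}
W_m(\tau F)=\sigma^*W_m(F),\qquad W\bigl(F(n_0\infty)\bigr)=t\,W(F).
\end{equation}

A \emph{theta section} is a product $\vartheta=\prod_{F\in\cC}\vartheta_{\Lambda_F}(F)$. Let $V_m=\prod_{F\in\cC}V_m(F)$, and let $B=\bigoplus B_n$ be the graded algebra generated by all theta sections. The Hecke action replaces $W(F)$ by $gW(F)$. So it preserves $\lambda$ and $B$.

\begin{lemma}\label{LemBarrier}
Let $Y$ be normal and finite over $\cS$, and fix $m$ and $N$. There is a quasi-compact open $Y_1\subset Y(m)$ such that every element of $V_m(E_0)$ vanishes to order at least $N$ along every prime divisor disjoint from $Y_1$.
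\end{lemma}

\begin{proof}
Let $Y_1$ be the locus where $h^0(E_0(-m\dd))<N$ and $h^1(E_0(m\dd))<N$. These inequalities bound the slopes of $E_0$ on both sides, so $Y_1$ is quasi-compact. At the generic point of a divisor outside $Y_1$, a non-zero $\vartheta_\Lambda(E_0)$ is the determinant of a square matrix over a discrete valuation ring. The reduction of this matrix has corank $h^0(K_\Lambda)=h^1(K_\Lambda)\ge N$.
\end{proof}

\begin{lemma}\label{LemKrichever}
For a theta section $\vartheta$, the locus $\{\vartheta\ne0\}\subset\cS(\infty)$ is an affine scheme. Its coordinate ring is generated by the $b/\vartheta$ with $b\in B_1$.
\end{lemma}

\begin{proof}
This is the Krichever correspondence; compare \cite{Dr1,Al}. The $R$-module complements $W$ of $\Lambda\wh\otimes R$ in $Q_t^r\wh\otimes R$ are the graphs of linear maps. So they form an infinite dimensional affine space, whose coordinates are quotients $\vartheta_{\Lambda'}/\vartheta_\Lambda$. Stability of $W$ under $\Gamma(C\smallsetminus\dd,\cO)$ is a closed condition.

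For a stable $W$, the modules $W\cap(t^{-n}\wh A_t^r\wh\otimes R)$, $n\gg0$, are finite projective over $R$ and compatible with base change. They are the sections of the twists $F(n\dd)$ of a flat family $F$ of torsion free sheaves on $C$. Thus the stable $W$ correspond to the vector bundles on $C_R$, trivialized on the formal neighborhood of $\dd$, for which $\vartheta_\Lambda\neq0$.

A morphism of bundles compatible with the trivializations is the same as an inclusion of the modules $W$. The identifications of the $F\in\cC$ over $C'$, the map $\tau$, and the conditions defining $\cS$ therefore amount to inclusions among the $W(F)$, $\sigma^*W(E_0)$ and their twists at $\infty$. These are closed conditions.
\end{proof}

Let $Y$ be an integral stack of dimension $j$, finite over $\cS$. For $m\gg0$ every component $Y'$ of $Y(m)$ is generically a scheme, and the Pl\"ucker maps are defined at its generic point. Choose a normal projective model $\bar Y'$ of $K(Y')$ on which they are morphisms. Let $L_m(F)$ be the pullback of $\cO(1)$, written additively, and put $L_m=\sum_{F\in\cC}L_m(F)$. These line bundles are globally generated. We pass to larger models whenever convenient.

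\begin{definition}
If $Y'$ has degree $e$ over $Y$, we put $\deg_mY=(L_m^j)/e$. The \emph{degree} of $Y$ is $\deg Y=\sup_m\deg_mY\in[0,\infty]$.
\end{definition}

The components $Y'$ are conjugate, so the choice does not matter. Since $V_m\subset V_{m+1}$, the difference $L_{m+1}-L_m$ is effective on a common model. Hence $\deg_mY$ is non-decreasing. The degrees of the components of a finite \'etale cover of degree $e$ add up to $e\deg Y$.

By Lemma~\ref{LemKrichever} the map given by $V_m$ is generically finite on $Y'$ for $m\gg0$. So
\begin{equation}\label{EqPositive}
\deg Y>0 .
\end{equation}
If $Y$ is proper, then for $m\gg0$ the space $V_m$ generates $\lambda$ on $Y'$, and $\lambda$ has positive degree on every curve. So $Y'$ is a projective variety, $\lambda$ is ample on it, and $\deg Y'=(\lambda^j)$.

\section{Hasse Sections}

\begin{proposition}\label{PropHasse}
There is a constant $c_1\in\mathbb N$, depending only on $\cS$ and $t$, with the following property. For every stratum or covering $Y$ and every $T\ge1$, there is a non-zero section $h_T$ on $Y$ of a line bundle
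\[
\lambda^{q^T}\otimes\cN_T,\qquad \cN_T=\bigotimes_{i=0}^r\lambda(E_i)^{a_i},\quad|a_i|\le c_1T,
\]
such that:
\begin{enumerate}
\item Every irreducible component $D$ of its zero locus is finite over a stratum. If $Y$ is a covering, the multiplicities $\ord_Dh_T$ are bounded for fixed $T$.
\item If the Newton polygon at $y\in Y$ is not the generic one, then $h_T(y)=0$ for $T\gg0$.
\item If $Y$ is a covering, then $\sum_D\ord_D(h_T)\deg D\le(q^T+c_1T)\deg Y$.
\end{enumerate}
\end{proposition}

\begin{proof}
Choose $n=O(T)$ such that all $\tau^TF$, $F\in\cC$, lie between $E_{-n}$ and $E_n$. Then $\tau^TF/E_{-n}$ is a subbundle of the flagged bundle $E_n/E_{-n}$. Let $J_F\subset(-n,n]$ be the set of $i$ at which $\tau^TF\cap E_i$ jumps at the generic point of $Y$.

As $Y$ is reduced, it maps to the Schubert variety of $J_F$. On this variety the Pl\"ucker coordinate with index $J_F$ is a well defined map
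\[
p_F:\;\det(\tau^TF/E_{-n})\;\longrightarrow\;\bigotimes_{i\in J_F}E_i/E_{i-1}.
\]
It vanishes exactly where the set of jumps differs from $J_F$. It is a section of
\begin{equation}\label{EqHasseBundle}
\lambda(F)^{q^T}\otimes\lambda(E_{-n})^{-1}\otimes\bigotimes_{i\in J_F}\lambda(E_{i-1})\otimes\lambda(E_i)^{-1}.
\end{equation}
The line bundle $E_i/E_{i-1}=\lambda(E_{i-1})\otimes\lambda(E_i)^{-1}$ depends only on $i$ modulo $r$. So $h_T=\prod_{F\in\cC}p_F$ is a section of a bundle of the stated form.

1. For large $u$ the $p_F$ are pulled back from the irreducible closed substack $\cY\subset\cL_u$ below $Y$. So the components of their zero loci are finite over strata, by Lemma~\ref{LemSmooth}. The normalized stratum is smooth over the normalization of $\cY$, which is of finite type. This bounds the multiplicities. Passing to a covering multiplies them by at most its degree.

2. The jumps of $\tau^TE_0$ determine its elementary divisors relative to $E_0$. Divided by $T$, these converge to the slopes \cite[\S1.4]{Ka}. So for large $T$ the jumps at $y$ are not the generic ones.

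3. Fix finitely many divisors $D$ and put $j=\dim Y$. Take $m$ so large that all the lattices above have their subbundles $W_m$ at the generic points of these $D$, and that the preimages of the $D$ in $Y(m)$ are generically schemes. Let $Y'$ be a component of $Y(m)$, of degree $e$. Choose $\bar Y'$ such that each component $D'$ of these preimages defines a divisor on it, and such that all the $W_m(E_i)$, $|i|\le n$, and $W_m(\tau^TF)$ extend to subbundles of the trivial bundle.

The inclusions among these subbundles persist on $\bar Y'$. Generically $W_m(\tau^TF)/W_m(E_{-n})=\tau^TF/E_{-n}$, and likewise for the $E_i$. So the construction of $p_F$ can be repeated on $\bar Y'$. By \eqref{EqRules} and \eqref{EqHasseBundle} it gives a \emph{regular} section of
\[
q^TL_m(F)-L_m(E_{-n})+\sum_{i\in J_F}\bigl(L_m(E_{i-1})-L_m(E_i)\bigr),
\]
which has the same order along each $D'$ as $p_F$. Sum over $F$, intersect with $L_m^{j-1}$, and drop the negative terms, which is allowed because they are nef. This gives
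\[
e\sum_D\ord_D(h_T)\deg_mD\;\le\;q^T(L_m^j)+\sum_F\sum_{i\in J_F}\bigl(L_m(E_{i-1})\cdot L_m^{j-1}\bigr).
\]
Write $i-1=i_0+rn_0\nu$ with $0\le i_0<rn_0$. By \eqref{EqRules}, $V_m(E_{i-1})$ is identified with a subspace of $V_{m+|\nu|}(E_{i_0})$, and $E_{i_0}\in\cC$. So each term of the double sum is at most $e\deg_{m+|\nu|}Y\le e\deg Y$. There are $O(T)$ terms. Now let $m\to\infty$.
\end{proof}

\section*{\large Part Three \quad Extension from the Uniformized Locus}

\section{Formal Meromorphic Functions}

Let $Y$ be a covering of dimension $j$. Let $Z_1$ be a non-empty union of connected components of $Z_Y$, and let $\wh Y$ be the formal completion of $Y$ along $Z_1$. On an affine \'etale chart $\Spec R$ the map $R\to\wh R$ is regular, because $R$ is excellent. So $\wh Y$ is normal, and for closed substacks completion preserves reducedness and commutes with normalization.

Let $K(\wh Y)$ be the ring of global sections of the sheaf of total rings of fractions. It is a product of fields indexed by the components of $Z_1$, and it contains $K(Y)$. A meromorphic section of a torsion free coherent sheaf which vanishes near a point vanishes on the whole connected component of that point.

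For a torsion free coherent sheaf $\cF$ on $\wh Y$ let $\rk\cF$ be its largest generic rank. For an open $Y^\circ\subset Y$ let $\Gamma^\circ(\cF)$ be the space of meromorphic sections of $\cF$ on $\wh Y$ which are regular on $\wh Y\cap Y^\circ$.

\begin{definition}
Let $Y$ be generically a scheme, let $j\ge1$, and let $Z_1$ have finitely many connected components. A real number $\beta$ is a \emph{bound} for $(Y,Z_1)$ if for every $\varepsilon>0$ there is a quasi-compact open $Y^\circ$ with the following property. For every torsion free coherent $\cF$, the spaces $\Gamma^\circ(\cF\otimes\lambda^n)$ are finite dimensional, vanish for $n\ll0$, and satisfy
\[
\dim\Gamma^\circ(\cF\otimes\lambda^n)\;\le\;\rk\cF\cdot(\beta+\varepsilon)\,\frac{n^j}{j!}+o(n^j)\qquad(n\to\infty).
\]
\end{definition}

One may always enlarge $Y^\circ$. An infimum of bounds is a bound.

\begin{lemma}\label{LemBound}
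Let $(Y,Z_1)$ be as in the definition.
\begin{enumerate}
\item If $\beta$ is a bound, then $\deg Y\le\beta$. If moreover $K(\wh Y)\ne K(Y)$, then $2\deg Y\le\beta$.
\item Let $\pi:Y'\to Y$ be a component of $Y(m)$ of degree $e$. If $e\beta$ is a bound for $(Y',\pi^{-1}Z_1)$, then $\beta$ is a bound for $(Y,Z_1)$.
\end{enumerate}
\end{lemma}

\begin{proof}
1. Take $m\gg0$ and a component $\pi:Y'\to Y$ of degree $e$. The elements of $V_m$ are regular on the normal stack $Y'$. Hence
\[
H^0(\bar Y',nL_m)\subset H^0(Y,\pi_*\cO\otimes\lambda^n).
\]
The left side has dimension $e\deg_m(Y)\,n^j/j!+o(n^j)$, and $\pi_*\cO$ has rank $e$. So $\deg_mY\le\beta$.

If $f\in K(\wh Y)\smallsetminus K(Y)$, then $1$ and $f$ are linearly independent over $K(Y)$. The sheaf $(\cO+\cO f)\otimes\pi_*\cO$ still has rank $e$, but its twists have two independent copies of the above sections. So $2\deg_mY\le\beta$.

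2. Let $b_1,\dots,b_e$ be a basis of the Galois extension $K(Y')/K(Y)$, and let $\cG=\sum\cO_{Y'}b_i$. The map $(s_i)\mapsto\sum b_i\pi^*s_i$ is injective, because the matrix of conjugates of the $b_i$ is invertible. It embeds $e$ copies of $\Gamma^\circ(\cF\otimes\lambda^n)$ into $\Gamma^\circ(\cG\cdot\pi^*\cF\otimes\lambda^n)$, if we take for $Y^\circ$ the image of $Y'^\circ$. The sheaf $\cG\cdot\pi^*\cF$ has the same rank as $\cF$.
\end{proof}

\begin{theorem}\label{ThmG3}
Let $Y$ be a covering with $Z_Y\ne\emptyset$. Then $Z_Y$ is connected, and $K(Y)=K(\wh Y)$ for the completion along $Z_Y$. If $Y$ is generically a scheme of positive dimension, then $\deg Y$ is finite and is a bound for $(Y,Z_Y)$.
\end{theorem}

\begin{proof}
We use induction on $j=\dim Y$. By Galois descent from a component of $Y(m)$ we may assume that $Y$ is generically a scheme.

If $Y$ is basic, then $\wh Y=Y$, and only the last assertion needs proof. By Lemmas~\ref{LemProper} and \ref{LemBound} we may assume that $Y$ is projective with $\lambda$ ample. Then we take $Y^\circ=Y$ and use the Hilbert polynomial.

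Now let $Y$ be non-basic, so that $j\ge2$ by Proposition~\ref{PropDim}. Let $Z_1$ be a non-empty finite union of components of $Z_Y$. Choose a closed point in each of these components.

\smallskip\noindent
\emph{Step 1: a rational section with finitely many poles.}
Take $T$ so large that $h_T$ vanishes at the chosen points and that $q^T>b:=c_1T+1$. Then
\[
\lambda^b\otimes\cN_T=\bigotimes_{F\in\cC}\lambda(F)^{b_F}\qquad\text{with all }b_F\ge1 .
\]
For large $m$ there are $\theta_F\in V_m(F)$ which vanish at no point of $Y(m)$ above the chosen points. Let $\theta$ be the norm of $\prod\theta_F^{b_F}$ from $Y(m)$ to $Y$, and let $e$ be the degree of this cover. Then
\[
g=\theta/h_T^{\,e}\quad\text{is a rational section of }\lambda^{-a},\qquad a=e(q^T-b)>0 .
\]
The multiplicities of $h_T$ are bounded, and only finitely many components of its divisor meet a given quasi-compact open. By Lemma~\ref{LemBarrier}, the polar divisor $\sum m_DD$ of $g$ is therefore a \emph{finite} sum. It passes through all chosen points, and $m_D\le e\ord_Dh_T$.

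From now on $D$ runs through the components of the polar divisor which meet $Z_1$. Their normalizations $\tilde D$ are coverings of dimension $j-1\ge1$. By induction $Z_{\tilde D}$ is connected, so it maps into $Z_1$. Also $\deg D<\infty$, by induction applied to a component of $\tilde D(m')$ for large $m'$. We claim that
\[
\beta_T=\frac1a\sum_Dm_D\deg D
\]
is a bound for $(Y,Z_1)$. By Lemma~\ref{LemBound} we may replace $Y$ by a component of some $Y(m')$, and so assume that all $D$ are generically schemes. The polar divisor still meets every component of $Z_1$.

\smallskip\noindent
\emph{Step 2: proof of the claim.}
Given $\varepsilon>0$, choose opens $\tilde D^\circ$ by induction, and let $Y^\circ$ contain their images. Let $\cF$ be a torsion free coherent sheaf on $\wh Y$. We may replace it by its reflexive hull.

On each chart, a meromorphic section $s$ of $\cF\otimes\lambda^n$ has an order along each formal branch of $D$. A uniformizer of $D$ is a uniformizer of each branch, and the maps between completed charts are flat. So these orders form a locally constant function on the completion of $\tilde D$. This completion is connected, so there is a single order $\ord_Ds$. It is non-negative if $s\in\Gamma^\circ(\cF\otimes\lambda^n)$.

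Let $\cF_i\subset\cF$ be the coherent subsheaf of sections of order at least $i$ along $D$. The quotient $\cF_i/\cF_{i+1}$ is torsion free on the completion of $D$, of rank at most $\rk\cF$. It embeds into its pullback $\cG_{D,i}$ to the completion of $\tilde D$, taken modulo torsion. Consequently the subspace
\[
\Gamma'_n=\{\,s\in\Gamma^\circ(\cF\otimes\lambda^n):\ord_Ds\ge m_D\text{ for all }D\,\}
\]
has codimension at most
\[
\delta(n)=\sum_D\sum_{i<m_D}\dim\Gamma^\circ(\cG_{D,i}\otimes\lambda^n).
\]
Since $\cF$ is reflexive and $\wh Y$ is normal, multiplication by $g$ embeds $\Gamma'_n$ into $\Gamma^\circ(\cF\otimes\lambda^{n-a})$.

By induction $\delta(n)=0$ for all $n\ll0$. For such $n$ and $s\in\Gamma^\circ(\cF\otimes\lambda^n)$, every $g^Ns$ lies in $\Gamma^\circ(\cF\otimes\lambda^{n-Na})$. So $\ord_Ds=\infty$ for all $D$. Every component of $Z_1$ meets some $D$, and hence $s=0$. For arbitrary $n$ we now obtain
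\[
\dim\Gamma^\circ(\cF\otimes\lambda^n)\;\le\;\sum_{N\ge0}\delta(n-Na)\;\le\;\frac{\rk\cF}{a}\sum_Dm_D(\deg D+\varepsilon)\,\frac{n^j}{j!}+o(n^j).
\]
This proves the claim.

\smallskip\noindent
\emph{Step 3: conclusion.}
Lemma~\ref{LemBound} gives $\deg Y\le\beta_T<\infty$. By Proposition~\ref{PropHasse},
\[
\beta_T\;\le\;\frac{q^T+c_1T}{q^T-c_1T-1}\,\deg Y .
\]
Letting $T\to\infty$, we see that $\deg Y$ is a bound. As $0<\deg Y<\infty$, Lemma~\ref{LemBound} forces $K(\wh Y)=K(Y)$. In particular $K(\wh Y)$ is a field, so $Z_1$ is connected. Since $Z_1$ was an arbitrary finite union of components, $Z_Y$ is connected.
\end{proof}

\section{Divisors Meet the Basic Locus}

\begin{proposition}\label{PropDivisor}
If a stratum meets $Z$, then so does each of its prime divisors.
\end{proposition}

\begin{proof}
Let $Y_0$ be such a stratum, of dimension $j\geq1$, and let $Y\to Y_0$ be a covering which is generically a scheme.

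\smallskip\noindent
\emph{Step 1: the prime divisors which miss $Z$ form a locally finite family.}
Let $Y^\circ\subset Y$ be a quasi-compact open, so large that $\Gamma^\circ(\cO)$ is finite dimensional (Theorem~\ref{ThmG3}). Suppose that infinitely many prime divisors of $Y^\circ$ miss $Z_Y$.

Let $Y^1\subset Y^\circ$ be a smooth dense open subscheme. The group $\Pic Y^1$ has finite rank, by the theorem of the base and because the $\F$-points of an abelian variety are torsion. Only finitely many prime divisors of $Y^\circ$ lie outside $Y^1$. So there is a non-constant rational function whose divisor on $Y^\circ$ misses $Z_Y$. Its powers are linearly independent elements of $\Gamma^\circ(\cO)$, a contradiction.

\smallskip\noindent
\emph{Step 2: equations of bounded degree.}
Suppose that a prime divisor $\Delta_0\subset Y_0$ misses $Z$. The Hecke correspondences are finite \'etale and preserve the local data. So they carry $\Delta_0$ to divisors which miss $Z$ and lie in components of $\rho_u^{-1}(\cY)$ meeting $Z$. By Step 1 for these components, the union $\Sigma$ of all the translates is closed. It is Hecke stable and disjoint from $Z$.

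Let $x\in Z(\infty)$, and choose a theta section $\vartheta$ with $\vartheta(x)\ne0$. By Lemma~\ref{LemKrichever} some homogeneous $b\in B$ vanishes on $\Sigma(\infty)\cap\{\vartheta\ne0\}$ but not at $x$. Then $b\vartheta$ vanishes on all of $\Sigma(\infty)$. Finitely many such sections have no common zero on the part of $Z(\infty)$ above the open $\cS^\circ$ of Lemma~\ref{LemHecke}. After taking powers they have the same degree $\kappa$. Their Hecke translates show that the elements of $B_\kappa$ which vanish on $\Sigma(\infty)$ have no common zero on $Z(\infty)$.

\smallskip\noindent
\emph{Step 3: too many sections.}
Let $\Delta\subset Y$ be a prime divisor above $\Delta_0$. Given $\varepsilon>0$, take $Y^\circ$ for the bound $\deg Y$. By Step 2 there is a finite dimensional $V\subset B_\kappa$ which vanishes above $\Delta$ and has no common zero above $Z_Y\cap Y^\circ$. The integer $\kappa$ does not depend on $\varepsilon$.

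For large $m$ we have $V\subset V_m^\kappa$. Let $\pi:Y'\to Y$ be a component of $Y(m)$ of degree $e$. Let $L'$ be the line bundle generated by $V$ on a model $\bar Y'$. Then $\kappa L_m-L'$ is effective and contains the components of $\pi^{-1}\Delta$. Hence
\[
(L'\cdot L_m^{j-1})\;\le\;e\,(\kappa\deg_mY-\deg_m\Delta).
\]
Siu's inequality says that $\vol(P-P')\ge(P^j)-j(P^{j-1}\cdot P')$ for nef $\mathbb Q$-divisors $P,P'$ on a projective variety of dimension $j$. See \cite[Theorem 2.2.15 and Example 2.2.33]{La}; the proof is valid in any characteristic. For rational $0<x<1/\kappa$ it gives
\[
\vol(L_m-xL')\;\ge\;e\bigl((1-jx\kappa)\deg_mY+jx\deg_m\Delta\bigr).
\]

On the other hand, $V$ generates $\lambda^\kappa$ above $Z_Y\cap Y^\circ$. So a section of $n(L_m-xL')$ is a rational section of $\lambda^{n(1-x\kappa)}$ without poles there. It therefore lies in $\Gamma^\circ(\pi_*\cO\otimes\lambda^{n(1-x\kappa)})$, and
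\[
\vol(L_m-xL')\;\le\;e\,(1-x\kappa)^j(\deg Y+\varepsilon).
\]
Let first $m\to\infty$ and then $\varepsilon\to0$. We get
\[
jx\deg\Delta\;\le\;\bigl((1-x\kappa)^j-1+jx\kappa\bigr)\deg Y\;=\;O(x^2).
\]
As $x\to0$ this contradicts \eqref{EqPositive}.
\end{proof}

\begin{proposition}\label{PropMeets}
Every stratum meets $Z$.
\end{proposition}

\begin{proof}
Let $x$ be a general $\F$-point of a stratum $Y$. By Lemma~\ref{LemConnect} some stratum $Y'\subset\cS_{0,c'}$ meets $Z$ and contains a point $x'$ with the $\tau$-module of $x$. Choose $Y'$ of minimal dimension.

Suppose that the generic Newton polygon of $Y'$ is not that of $x'$. Then some $h_T$ vanishes at $x'$. A component of its zero locus through $x'$ is a smaller stratum, and it meets $Z$ by Proposition~\ref{PropDivisor}. This contradicts the minimality.

So Lemma~\ref{LemTransport} gives a geometric point $y$ of $Y$ with the generic $\tau$-module of $Y'$. As $Y'$ meets $Z$, this $\tau$-module extends over a valuation ring with basic reduction. The flag and the lattices of $y$ extend as well, since the affine Grassmannian is ind-projective. The bounds defining $\cS$ are closed conditions. Thus $y$ specializes to a basic point of $Y$.
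\end{proof}

\section{The Lefschetz Theorem}

We return to $X$, $\cU$ and $\Theta$ as in the introduction, and write $X_n$ and $\cU_n$ for the reductions modulo $\zeta^{n+1}$. After conjugation we may assume $H\subset\GL_r(\wh A)$. A \emph{central leaf} is a locus in $X_0$ on which the completion of the abelian sheaf at $\infty$ has a fixed geometric isomorphism class.

\begin{leftheorem}\label{ThmMain}
\leavevmode
\begin{enumerate}
\item For every vector bundle $\cV$ on $X$, the map $H^i(X,\cV)\to H^i(\cU,\Theta^*\cV)$ is bijective for $i=0$ and injective for $i=1$. The same holds for $\cU_n\to U$, where $U\subset X_n$ is any open substack containing $Z$.
\item Let $Y$ be a normal integral stack which is finite and surjective over the closure of an irreducible component of $X_0$, of a Newton stratum, or of a central leaf. Then the preimage of $Z$ in $Y$ is non-empty and connected, it meets every prime divisor, and $K(Y)=K(Y\times_X\cU)$.
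\end{enumerate}
\end{leftheorem}

The proof is given in the next section. Applying part 1 to sheaves of homomorphisms, and to idempotents in finite \'etale algebras, we obtain

\begin{corollary}\label{CorFF}
The functor $\Theta^*$ is fully faithful on vector bundles. For every finite \'etale $X'\to X$, the map $\pi_0(X'\times_X\cU)\to\pi_0(X')$ is bijective.
\end{corollary}

To reconstruct $X$, choose $t$ such that $H$ contains a principal congruence subgroup of level a power of $t$. Let $X_n(m)$ and $\cU_n(m)$ have principal level $t^{2m}$, and let $X_n(\infty)$ be the limit. For the universal abelian sheaf $(F_i)$ put $\omega=\bigotimes_{i=0}^{\ell-1}\lambda(F_i)$. Consider the ring of automorphic forms
\[
R_n\;=\;\bigoplus_{a\ge0}\;\varinjlim_m\,H^0\bigl(\cU_n(m),\omega^a\bigr).
\]
It contains the theta sections $\vartheta=\prod_i\vartheta_{\Lambda_i}(F_i)$ in degree one. Both $R_n$ and these sections are defined in terms of $G$ alone, since the abelian sheaf over $G$ is obtained by gluing the universal local object to a constant one \cite[\S10]{H}.

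\begin{corollary}\label{CorProj}
There is a canonical $\GL_r(\wh A_t)$-equivariant isomorphism
\[
X_n(\infty)\;\xrightarrow{\ \sim\ }\;\bigcup_\vartheta D_+(\vartheta)\;\subset\;\Proj R_n .
\]
Thus $X_n$ is the quotient of this open subscheme by the image of $H$ in $\GL_r(\wh A_t)$.
\end{corollary}

\begin{proof}
By the theorem, $R_n$ is the ring of sections of the powers of $\omega$ on the $X_n(m)$. The proof of Lemma~\ref{LemKrichever} applies to $X_n(\infty)$, because abelian sheaves are defined by the inclusions \eqref{EqAbSh} below. So $\{\vartheta\neq0\}$ is affine, and $R_n[1/\vartheta]_0$ surjects onto its coordinate ring.

For injectivity, let $s$ be a section supported in the zero locus of $\vartheta$. By Lemma~\ref{LemHecke}, every point of $X_n(m)$ shares an \'etale neighborhood with a point of a fixed quasi-compact stack. So the dimension is finite, and there is an $N$ such that at every point $\xi$ the ideal $\mathfrak m_\xi^N$ kills all elements of $\cO_\xi$ supported at $\xi$. Multiplication by $\vartheta^N$ then kills $s$ at the generic points of its support. After finitely many repetitions $s$ becomes zero.
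\end{proof}

\begin{example}\label{ExProper}
If $r=1$ or $d=1$, then $Z=X_0$; see \cite[\S12]{H}. Let $r,d\ge2$. A $\tau$-module with a flag such that $\tau E_i\subset E_{i+d}$ for all $i$ gives an abelian sheaf $F_i=E_{id}$ in $X_0$.

Let $w$ be the affine permutation of $\Z$ which sends $i$ to $i-r$ if $r\mid i$, and otherwise to the next integer not divisible by $r$. It lies in the affine Weyl group, it satisfies $w(i)\le i+2$, and the isocrystal $w\sigma$ is not basic. So the general element of $IwI$ satisfies the above inclusions and is not basic. The closure of $IwI$ contains $1$, which is the local datum of a constant $\tau$-module with a rational flag. By Lemma~\ref{LemSmooth} the general element occurs on $\cS$ up to any finite order. Hence $Z\ne X_0$.
\end{example}

\begin{example}\label{ExSharp}
Let $A=\F_q[t]$, let $r=d=2$, and let $H$ be the principal congruence subgroup of level $t$. We show that $\Theta^*$ is not essentially surjective. Let $p$ be the characteristic.

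The points of $G$ are the lattices $L\subset\F((z))^2$ with $zL\subset\sigma L\subset z^{-1}L$. For a rational lattice $L'$, the lattices strictly between $L'$ and $z^{-1}L'$ form a projective line in $G$. Hence all rational lattices of a given volume lie in one connected component $G^0$. It is stable under $\Gamma=\ker(\SL_2(A)\to\SL_2(\F_q))$, and $\Gamma\backslash G^0$ is a component of $\cU$.

By Nagao's theorem $\Gamma$ is a free product of $q+1$ copies of the additive group $t\F_q[t]$; see \cite[II.1.6]{Se}. So $\Hom(\Gamma,\Z/p)$ is uncountable, and $\Gamma\backslash G^0$ has uncountably many $\Z/p$-torsors.

On the other hand $(X_0)_{\rm red}$ is normal. Indeed, by Lemma~\ref{LemSmooth} it is locally isomorphic in the smooth topology to the Schubert variety for $(1,-1)$, which is a quadric cone. A connected component of $X_0$ has a countable function field, so it has only countably many $\Z/p$-torsors.

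Suppose that the vector bundle underlying the algebra of a torsor on $\cU$ extends to $X$. By Corollary~\ref{CorFF} the multiplication, the group action and the isomorphism expressing the torsor property extend too. So the torsor extends. Therefore all but countably many of the above torsors give vector bundles which do not extend.
\end{example}

\section{Proof of the Lefschetz Theorem}

We prove a more general statement. It also applies to stacks of $\GL_r$-shtukas with any number of legs infinitesimally close to $\infty$, since these are again given by closed conditions on lattices.

\begin{theorem}\label{ThmLef}
Let $R$ be a finite local $\F$-algebra and let $\cY\subset\cL_u\times\Spec R$ be a closed substack. Let $\cT$ be finite \'etale over the preimage of $\cY$ in $\cS\times\Spec R$, and let $\wh\cT$ be its completion along $Z_\cT$. Then
\[
H^0(U,\cV)\;\xrightarrow{\ \sim\ }\;H^0(\wh\cT,\wh\cV)
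\]
for every open $U\supset Z_\cT$ and every vector bundle $\cV$ on $U$.
\end{theorem}

The stack $\cT$ need not be reduced. We need two lemmas.

\begin{lemma}\label{LemDepth}
The closure of an associated point of $\cT$ is finite over a stratum. The closure of every point of depth at most one meets $Z_\cT$.
\end{lemma}

\begin{proof}
We may assume that $\cT$ is the preimage of $\cY$. Pass to the torsors under the connected group $I/K_{u+2c}$. Then $\cT\to\cY$ becomes a smooth morphism $\tilde\cT\to\tilde\cY$ to a scheme. Let $\xi\in\cT$, let $\tilde\xi$ be the generic point of its preimage, and let $\mu\in\tilde\cY$ be the image of $\tilde\xi$. The closure of $\mu$ is stable under $I$.

The depth at $\xi$ is the depth at $\mu$ plus the codimension of $\tilde\xi$ in its fiber. So if the depth is $0$, the closure of $\xi$ is a stratum. If it is $1$, the closure is a stratum or a prime divisor in a stratum. Now apply Propositions~\ref{PropMeets} and \ref{PropDivisor}.
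\end{proof}

\begin{lemma}\label{LemRational}
Let $\xi$ be an associated point of $\cT$ with closure $Y_\xi$ and ideal $\mathcal I$. Let $\cG$ be a coherent sheaf on $U$ which is killed by a power of $\mathcal I$ and has $\xi$ as its only associated point. Then every section of $\wh\cG$ comes from a section of $\cG$ on a neighborhood of $Z_\cT$.
\end{lemma}

\begin{proof}
The sheaf $\cG$ lives on a thickening of $Y_\xi$. A power of the absolute Frobenius is a finite universal homeomorphism from this thickening to $Y_\xi$. Pushing forward along it changes neither the sections nor the formal sections. So we may assume that $\cG$ is a torsion free sheaf on $Y_\xi\cap U$.

Let $Y$ be a component of a level cover of the normalization of $Y_\xi$ which is generically a scheme. It is a covering, and it meets $Z$, by Lemma~\ref{LemDepth}. Pull back the formal section $\hat s$ to $\wh Y$ and write it in a basis of the generic fiber of $\cG$. Its coordinates lie in $K(\wh Y)=K(Y)$, by Theorem~\ref{ThmG3}.

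The resulting rational section is Galois invariant. So $\hat s$ comes from a rational section $s$ of $\cG$. At each closed point of $Z_{Y_\xi}$, the section $s$ becomes regular after completion. By faithful flatness it is regular there.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{ThmLef}]
A section which vanishes on $\wh\cT$ vanishes near $Z_\cT$. Its support is a union of closures of associated points, so it is empty by Lemma~\ref{LemDepth}. This proves injectivity.

Let $\hat s$ be a formal section. For an associated point $\xi$ with ideal $\mathcal I$, let $\cG_\xi$ be the quotient of $\cV/\mathcal I^N\cV$ by the subsheaf of sections which vanish at $\xi$. By the Artin--Rees lemma we can choose $N=N(\xi)$ such that no non-zero element of $\cV_\xi$ supported at $\xi$ lies in $\mathcal I^N\cV_\xi$. The associated points form a locally finite family. So $\cG=\prod_\xi\cG_\xi$ is coherent, and $\cV\to\cG$ is injective.

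By Lemma~\ref{LemRational} and local finiteness, the image of $\hat s$ comes from a section $s$ of $\cG$ on an open $U'\supset Z_\cT$. The class of $s$ in $\cG/\cV$ vanishes on the completion. After shrinking $U'$ we therefore have $s\in H^0(U',\cV)$. By Lemma~\ref{LemDepth} all points of $U\smallsetminus U'$ have depth at least two. Hence $s$ extends to $U$.
\end{proof}

\begin{proof}[Proof of the Lefschetz Theorem~\ref{ThmMain}]
Let $S$ be a scheme over $R=\F[\zeta]/(\zeta^{n+1})$. For an abelian sheaf over $S$, all the maps $\Pi_i$ and $\tau_i$ of \cite[Definition 1.1]{H} are isomorphisms over $C'$. So an abelian sheaf is the same as a $\tau$-module with lattices $F_0,\dots,F_{\ell-1}$ and $F_\ell=F_0(k\infty)$, such that $\deg F_{i+1}=\deg F_i+d$ and, near $\infty$,
\begin{equation}\label{EqAbSh}
F_i\subset F_{i+1},\qquad(z-\zeta)^dF_{i+1}\subset\tau F_i\subset F_{i+1}\qquad(0\le i<\ell).
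\end{equation}
The cokernels are automatically locally free over $S$, because the inclusions remain injective on every fiber.

Let $\pi:X_n^\flat\to X_n$ be the bundle of flags $E_\bullet$ with $E_0=F_0$. Put $s=\ell-1$ and $c=\max(k,d+n)$. The above conditions are closed, and they depend on $\varphi$ only modulo $K_u$ for large $u$. So $X_n^\flat$ is a stack $\cT$ as in Theorem~\ref{ThmLef}. By \cite[Lemma 12.5]{H} its basic locus is $\pi^{-1}Z$. By \cite[Theorem 12.6]{H} the completion of $X_n$ along $Z$ is $\cU_n$. This is the only use we make of the uniformization.

1. We have $\pi_*\cO=\cO$, and $\pi$ is faithfully flat. So Theorem~\ref{ThmLef} for $\pi^{-1}U$ gives the assertion on $H^0$ for $U\subset X_n$. The limit over $n$ gives it for $X$. A class in $H^1$ is an extension of $\cO$ by $\cV$, whose middle term is again a vector bundle. A splitting over $\cU$ therefore extends. This proves injectivity on $H^1$.

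2. In a bounded set of matrices $\varphi$, and for a given $u'$, any two which are congruent modulo $K_u$ for sufficiently large $u$ are $\sigma$-conjugate under $K_{u'}$; this is \cite[Theorem 10.1]{HV}. For large $u'$ the group $K_{u'}$ fixes the lattices. So the preimages in $X_0^\flat$ of Newton strata and of central leaves are unions of fibers of $\rho_u$. The closures of their irreducible components, and the components of $X_0^\flat$, are thus finite over strata. Hence $Y^\flat=Y\times_{X_0}X_0^\flat$ is a covering.

By Theorem~\ref{ThmG3} and Propositions~\ref{PropDivisor} and \ref{PropMeets}, all assertions hold for $Y^\flat$. Those on the preimage of $Z$ descend to $Y$ at once. A meromorphic function on $Y\times_X\cU$ becomes a rational function on $Y^\flat$. Its two pullbacks to the integral stack $Y^\flat\times_YY^\flat$ agree on a non-empty formal completion, so they agree. Hence the function descends to $K(Y)$.
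\end{proof}

\begin{thebibliography}{99}

\bibitem{Al} A.~\'Alvarez, \emph{Drinfeld moduli schemes and infinite Grassmannians}, arXiv:alg-geom/9706007.

\bibitem{An} A.~Andreotti, \emph{Th\'eor\`emes de d\'ependance alg\'ebrique sur les espaces complexes pseudo-concaves}, Bull. Soc. Math. France 91 (1963).

\bibitem{AH} E.~Arasteh Rad, U.~Hartl, \emph{Uniformizing the moduli stacks of global $G$-shtukas}, Int. Math. Res. Not. (2021).

\bibitem{BC} J.-B.~Bost, F.~Charles, \emph{Quasi-projective and formal-analytic arithmetic surfaces}, arXiv:2206.14242.

\bibitem{BFJ} S.~Boucksom, C.~Favre, M.~Jonsson, \emph{Differentiability of volumes of divisors and a problem of Teissier}, J. Algebraic Geom. 18 (2009).

\bibitem{DL} P.~Deligne, G.~Lusztig, \emph{Representations of reductive groups over finite fields}, Ann. of Math. 103 (1976).

\bibitem{Dr1} V.~Drinfeld, \emph{Commutative subrings of certain noncommutative rings}, Funct. Anal. Appl. 11 (1977).

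\bibitem{Dr2} V.~Drinfeld, \emph{Varieties of modules of $F$-sheaves}, Funct. Anal. Appl. 21 (1987).

\bibitem{GHKR} U.~G\"ortz, T.~Haines, R.~Kottwitz, D.~Reuman, \emph{Affine Deligne--Lusztig varieties in affine flag varieties}, Compos. Math. 146 (2010).

\bibitem{SGA2} A.~Grothendieck, \emph{Cohomologie locale des faisceaux coh\'erents et th\'eor\`emes de Lefschetz locaux et globaux (SGA 2)}, North-Holland, 1968.

\bibitem{HK} P.~Hamacher, W.~Kim, \emph{Point counting on Igusa varieties for function fields}, arXiv:2208.01069.

\bibitem{H} U.~Hartl, \emph{Uniformizing the stacks of abelian sheaves}, in: Number Fields and Function Fields---Two Parallel Worlds, Progr. Math. 239, Birkh\"auser, 2005.

\bibitem{HV} U.~Hartl, E.~Viehmann, \emph{The Newton stratification on deformations of local $G$-shtukas}, J. Reine Angew. Math. 656 (2011).

\bibitem{HX} U.~Hartl, Y.~Xu, \emph{Uniformizing the moduli stacks of global $G$-shtukas II}, arXiv:2309.17441.

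\bibitem{He} X.~He, \emph{Geometric and homological properties of affine Deligne--Lusztig varieties}, Ann. of Math. 179 (2014).

\bibitem{HM} H.~Hironaka, H.~Matsumura, \emph{Formal functions and formal embeddings}, J. Math. Soc. Japan 20 (1968).

\bibitem{Ka} N.~Katz, \emph{Slope filtration of $F$-crystals}, Ast\'erisque 63 (1979).

\bibitem{LRS} G.~Laumon, M.~Rapoport, U.~Stuhler, \emph{$\mathcal D$-elliptic sheaves and the Langlands correspondence}, Invent. Math. 113 (1993).

\bibitem{La} R.~Lazarsfeld, \emph{Positivity in Algebraic Geometry I}, Springer, 2004.

\bibitem{LH} S.~D.~Li-Huerta, \emph{Courbes et fibr\'es vectoriels en th\'eorie de Hodge $z$-adique globale}, arXiv:2602.04978.

\bibitem{No} M.~Nori, \emph{Zariski's conjecture and related problems}, Ann. Sci. \'Ecole Norm. Sup. 16 (1983).

\bibitem{Oo1} F.~Oort, \emph{A stratification of a moduli space of abelian varieties}, in: Moduli of Abelian Varieties, Progr. Math. 195, Birkh\"auser, 2001.

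\bibitem{Oo2} F.~Oort, \emph{Foliations in moduli spaces of abelian varieties}, J. Amer. Math. Soc. 17 (2004).

\bibitem{RZ} M.~Rapoport, T.~Zink, \emph{Period Spaces for $p$-divisible Groups}, Ann. of Math. Stud. 141, Princeton, 1996.

\bibitem{Se} J.-P.~Serre, \emph{Trees}, Springer, 1980.

\end{thebibliography}

\end{document}
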